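\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The continuum limit for discrete NLS with $L^2$ data]
{The Continuum Limit for Discrete Nonlinear Schr\"odinger Equations with $L^2$ Data, up to the Mass-Critical Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions to the discrete nonlinear Schr\"odinger equation on $h\Z^d$ converge strongly in $L^2$ to the solution of the continuum equation, assuming only that the initial data converge in $L^2$. Neither the data nor the equation is filtered. For $d\geq5$ the result holds for all powers $1<p\leq 1+\frac4d$, so it includes the mass-critical equation with large data, up to the blow-up time if there is one. It also holds for all mass-subcritical powers when $d=4$, and for $1<p\leq2$ when $d=2,3$. Uniform Strichartz estimates are false at this regularity. We replace them by a local smoothing estimate for nonlinear solutions whose constant depends only on the mass. Its proof combines a double Duhamel argument with a localization to moving boxes and, at the critical power, Wolff's bound for the Nikodym maximal function.
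\end{abstract}

\maketitle

\section{Introduction}

Consider the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=F(u),\qquad F(u)=\lambda|u|^{p-1}u,\quad\lambda\in\R,
\end{equation}
on $\R^d$, and the discrete nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS}
i\partial_tu_h+\Delta_hu_h=F(u_h)
\end{equation}
on $h\Z^d$, where $\Delta_h=\sum_{j=1}^d\Delta_{h,j}$ and
$$\Delta_{h,j}f(x)=\frac{f(x+he_j)+f(x-he_j)-2f(x)}{h^2}.$$
Equation \eqref{DNLS} is both a physical lattice model and the basic finite difference scheme for \eqref{NLS}. When $p\leq1+\frac4d$, both equations are well-posed in $L^2$ and conserve the mass. We ask whether the continuum limit $h\to0$ holds in this space.

For data of finite energy, Kirkpatrick, Lenzmann and Staffilani \cite{KLS} proved weak convergence in one dimension, for a large class of interactions. Hong and Yang \cite{HY2} proved strong convergence with a rate; for \eqref{DNLS} they assume $H^1$ data and $d\leq3$. Their method has been extended to other domains and dispersion relations \cite{HKNY,HKY,CA} and to higher Sobolev norms \cite{Cha}. It rests on Strichartz estimates that are uniform in $h$ at the price of a loss of derivatives \cite{HY1}.

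This loss cannot be removed, because the lattice dispersion relation has inflection points \cite{SK,IZ1}. For rough data it has therefore been customary to suppress those frequencies. Ignat and Zuazua \cite{IZ1,IZ2} changed the scheme, by Fourier filtering, numerical viscosity or a two-grid method. A filter is also used below the energy space in the recent work of Choi \cite{Choi}. Killip, Ouyang, Visan and Wu \cite{KOVW} reached $L^2$ data for the one-dimensional Ablowitz--Ladik system. They truncate the data at a frequency $h^{-\gamma}$, $\gamma\leq\frac{13}{18}$, and use a higher conservation law of that integrable system to keep the solution away from the inflection points.

We show that no such modification is needed when
\begin{equation}\label{range}
d\geq2,\qquad 1<p\leq\min\Big\{2,\,1+\frac4d\Big\},\qquad(d,p)\neq(4,2).
\end{equation}

We identify a function on $h\Z^d$ with its extension to $\R^d$ that is constant on each cell $x+[0,h)^d$, $x\in h\Z^d$. The lattice space $L^r_h$ is then a closed subspace of $L^r(\R^d)$. For data $u_{h,0}\in L^2_h$, \eqref{DNLS} has a unique global solution, and its mass is conserved \cite{HY2}. For $u_0\in L^2(\R^d)$, \emph{the solution} to \eqref{NLS} means the maximal solution $u\in C(I_{\max};L^2)$ with locally finite Strichartz norms \cite{Ts,CW}. It conserves the mass. It is global if $p<1+\frac4d$. If $p=1+\frac4d$, it is global when $\lambda\geq0$, and when the mass is below that of the ground state \cite{D1,D2}.

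\begin{thm}[Continuum limit in $L^2$]\label{main}
Assume \eqref{range}. Let $u_0\in L^2(\R^d)$, and let $u_{h,0}\in L^2_h$ be any data such that $\|u_{h,0}-u_0\|_{L^2}\to0$ as $h\to0$. Let $u$ and $u_h$ be the corresponding solutions to \eqref{NLS} and \eqref{DNLS}. Then, for every compact interval $I\subset I_{\max}$,
$$\lim_{h\to0}\ \sup_{t\in I}\|u_h(t)-u(t)\|_{L^2(\R^d)}=0.$$
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item For $d\geq5$, \eqref{range} is the entire range $1<p\leq1+\frac4d$ of the $L^2$ theory. At $p=1+\frac4d$ the hypothesis on the data is scaling-critical, and their size is unrestricted. We know of no earlier continuum limit for \eqref{DNLS} with general $L^2$ data in any dimension $d\geq2$.
\item The theorem applies to the discretization by cell averages used in \cite{KLS,HY2}. One may also replace $u_h$ by the linear interpolation $p_hu_h$ of those papers, since $\|p_hf-f\|_{L^2}\ls\sum_j\|f(\cdot+he_j)-f\|_{L^2}$.
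\item Put $\sigma=\frac{d(p-1)}2$. With the lattice Strichartz estimates, a contraction argument in $L^2$ works only for a time of order $h^{\sigma/(3-\sigma)}$, which is $h^2$ at the critical power. It thus gives no uniform stability with which to deduce Theorem \ref{main} from the case of smooth data.
\item The condition $p\leq2$ says that $F(u)$ is locally integrable for every $u\in L^2$, and our proof needs it. The cubic equation is therefore not covered, and neither is $(d,p)=(4,2)$. We do not obtain a rate of convergence for smoother data.
\end{enumerate}
\end{rem}

The main ingredient is an a priori estimate for nonlinear solutions. A lattice wave of frequency $\xi$ has group velocity $\frac2h(\sin h\xi_j)_{j=1}^d$. Fix an even smooth function $\beta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Let $P_{\leq N}$ be the Fourier multiplier on $h\Z^d$ with symbol
$$\prod_{j=1}^d\beta\Big(\frac{\sin h\xi_j}{hN}\Big).$$
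It selects the waves of speed $O(N)$. For $hN\ll1$, their frequencies lie near the $2^d$ points $k/h$, $k\in\{0,\pi\}^d$.

\begin{thm}[Uniform smoothing for nonlinear solutions]\label{smoothing}
Assume \eqref{range}. There exist $c=c(d,p)>0$ and $C=C(d,p,\lambda,M)$ such that, for $0<h\leq1$, every solution to \eqref{DNLS} with $\|u_{h,0}\|_{L^2}\leq M$ satisfies
\begin{equation}\label{smooth1}
\|(1-P_{\leq N})u_h\|_{L^1(I\times B)}\leq CN^{-c}
\end{equation}
for all $N\geq1$, all unit intervals $I$ and all unit cubes $B$. If $p=2$, then in addition
\begin{equation}\label{smooth2}
\|\Gamma(1-P_{\leq N})u_h\|_{L^2(I\times B)}\leq CN^{-c},
\end{equation}
where $\Gamma f=\frac12\{f(\cdot+he_1)+f(\cdot-he_1)\}$.
\end{thm}

The idea of the proof is as follows. A fast free wave leaves $B$ quickly. For fast waves to be present in $B$ most of the time, the nonlinearity must keep emitting them. Since the mass is bounded, it must also keep absorbing them. Hence its contributions at different times must be correlated (Lemma \ref{increments}), and dispersion limits such correlations. This is a form of the double Duhamel argument of \cite{CKSTT,Tao1}.

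There are two obstacles. Near the inflection points, dispersion is too weak. However, the waves there have almost constant velocity, so they can be localized to thin moving boxes. Outside a set of small measure these boxes carry very little mass, which more than compensates for the weak dispersion. The second obstacle occurs at the critical power, where scaling leaves no gain on the time scale $1/N$. Here we discard a family of wave packets whose union is small by Wolff's Nikodym estimate \cite{W}. The combination of a local Strichartz estimate with a Kakeya-type bound used in this step comes from Bourgain's work on the restriction and Bochner--Riesz problems \cite{B}.

Theorem \ref{smoothing} shows that $u_h$ is locally described by $2^d$ slowly varying envelopes. As in \cite{KOVW}, where two envelopes appear, we conclude by compactness and uniqueness. Our envelopes are known only to belong to $L^\infty_tL^2_x$, so we need a uniqueness statement without auxiliary norms, in the spirit of \cite{K,HF,Tao2}. We prove the required version in the appendix, again by a double Duhamel argument. Luo and Zheng \cite{LZ} have used such an argument to prove unconditional uniqueness for the cubic NLS in $\dot H^{1/2}(\R^3)$.

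\subsection{Organization of the paper}
Section 2 contains linear estimates and the lemma on correlations. Theorem \ref{smoothing} is proved in Section 3, except for one case at the mass-critical power, which is the subject of Section 4. Theorem \ref{main} is proved in Section 5.

\subsection{Notations}
Throughout,
$$\alpha=p-1\in(0,1],\qquad\sigma=\tfrac{d\alpha}2\in(0,2].$$
By \eqref{range}, $\sigma=2$ occurs only for $d\geq5$. Constants in $\ls$ and $O(\cdot)$ may depend on $d,p,\lambda,M$ and on fixed small exponents, but not on $h$, $N$ or the time scales. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$.

\section{Preliminaries}

\subsection{The linear flow}
We use the lattice Fourier transform $\hat f(\xi)=h^d\sum_xf(x)e^{-ix\cdot\xi}$, and write $m(D)$ for the multiplier with symbol $m$. The propagator $S(t)=e^{it\Delta_h}$ has symbol $e^{-it\omega}$, where
$$\omega(\xi)=\sum_{j=1}^d\frac{2-2\cos h\xi_j}{h^2},\qquad\partial_j\omega=\frac{2\sin h\xi_j}h,\qquad\partial_j^2\omega=2\cos h\xi_j.$$
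Suppose that a function $\kappa$ of one variable has total variation $O(1)$ and is supported in an interval on which $|\cos h\xi|\gtrsim\delta$. Van der Corput's lemma gives
\begin{equation}\label{vdC}
\Big|\int e^{ix\xi+2ith^{-2}\cos h\xi}\kappa(\xi)\,d\xi\Big|\ls(\delta|t|)^{-1/2}.
\end{equation}
The integral over a full period, with $\kappa=1$ and $x\in h\Z$, is $O((h|t|)^{-1/3})$ \cite{SK}.

For $\tau>0$, we average along the free flow by setting
$$A_\tau u(t)=\frac1\tau\int_0^\tau S(s)u(t-s)\,ds.$$
Let $P_N=P_{\leq2N}-P_{\leq N}$. This operator vanishes for $hN\geq1$.

\begin{lem}[Local smoothing]\label{kato}
For $0<\tau\leq1$, a unit interval $I$ and a unit cube $B$,
$$\|P_NA_\tau u\|_{L^2(I\times B)}\ls(N\tau)^{-1/2}\|u\|_{L^\infty_tL^2_x}.$$
\end{lem}

\begin{proof}
Split the frequency support of $P_N$ into finitely many sets, on each of which $\partial_j\omega\geq2N$ or $\partial_j\omega\leq-2N$ for a fixed $j$. Suppose that $\hat f$ is supported in one of them. Changing variables from $\xi_j$ to $\omega$, and using Plancherel's theorem in $t$ and in the other space variables $x'$, we get
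$$\sup_{x_j}\iint|S(t)f|^2\,dx'dt\ls N^{-1}\|f\|_2^2.$$
Hence $\int_\R\|S(t-s)P_Nu(s)\|^2_{L^2(B)}dt\ls N^{-1}\|u(s)\|_2^2$ for each $s$. Integrate this over $s\in I-[0,\tau]$, and use $|P_NA_\tau u(t)|^2\leq\tau^{-1}\int_{t-\tau}^t|S(t-s)P_Nu(s)|^2ds$.
\end{proof}

\subsection{Increments of bounded curves}
Let $H$ be a Hilbert space, $J$ a compact interval and $b\in H^1(J;H)$. Extend $b$ continuously to $\R$ by constants, and put
\begin{align*}
\Omega(s)&=\int_\R\|b(t+s)-b(t)\|^2dt,\qquad b_\tau(t)=\frac1\tau\int_0^\tau b(t-s)\,ds,\\
X(s)&=\iint_{|t-t'|\geq s}|\la b'(t),b'(t')\ra|\,dt\,dt'.
\end{align*}
If $b(t)=S(-t)u(t)$, then $S(t)b_\tau(t)=A_\tau u(t)$ whenever $[t-\tau,t]\subset J$.

\begin{lem}\label{increments}
Suppose that $\|b(t)\|\leq m$ on $J$.
\begin{enumerate}[(i)]
\item For all $s>0$, we have $\Omega(s)\leq4m^2s+\int_0^sX(s')\,ds'$.
\item If $|J|=2L\tau$ with $L\geq2$, then
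$$\int_\R\|b_\tau(t)-b_{2\tau}(t)\|^2dt\ls\tau\big(m^2+X(\tau/L)\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
By Fubini's theorem, $\Omega(s)=\iint(s-|t-t'|)_+\la b'(t),b'(t')\ra\,dt\,dt'$ for $s>0$. Thus
$$\Omega'(s)=\Big\|\int_Jb'(t)\,dt\Big\|^2-\iint_{|t-t'|\geq s}\la b'(t),b'(t')\ra\,dt\,dt',$$
and $|\Omega'(s)|\leq4m^2+X(s)$. This proves (i).

For (ii), write $b_\tau-b_{2\tau}=\psi*b$, where $\int\psi=0$ and $|\psi|=\frac1{2\tau}\mathbf 1_{[0,2\tau]}$. Since $\psi$ has mean zero,
$$\int_\R\|\psi*b\|^2dt=-\frac12\iint\psi(s)\psi(s')\big\{\Omega(|s-s'|)-\Omega(\tau/L)\big\}\,ds\,ds'.$$
If $|s-s'|\geq\tau/L$, the expression in braces is $O(\tau(m^2+X(\tau/L)))$, by the bound on $\Omega'$. On the remaining set it is trivially $O(m^2L\tau)$, and the integral of $|\psi(s)\psi(s')|$ over that set is $O(1/L)$.
\end{proof}

\section{Uniform Smoothing (Proof of Theorem \ref{smoothing})}

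In this section and the next, we write $u=u_h$ and $F=F(u_h)$. By conservation of mass,
\begin{equation}\label{mass}
\|u(t)\|_2+\|F(t)\|_{2/p}\ls1.
\end{equation}

Let $\varepsilon>0$ be small, and let $N\leq2/h$ be large. We use the parameters
\begin{equation}\label{param}
L=N^\varepsilon,\qquad\frac1{LN^2}\leq\tau\leq\frac LN,\qquad T=L\tau,\qquad\delta_0=(N^2T)^{-1/3}.
\end{equation}
Note that $T\leq1$ and $N^{-2/3}\leq\delta_0\leq1$.

We split $P_{\leq N}$ into $O((\log N)^d)$ multipliers $P=\prod_j\kappa_j(D_j)$ with real symbols. Each factor comes with numbers $\delta_j\in[\delta_0,1]$ and $v_j\in\R$, and has the following properties.
\begin{enumerate}[(P1)]
\item $\kappa_j$ is supported in an interval $\Theta_j$ of length $O(N\delta_j)$, and $|\kappa_j^{(n)}|\ls_n(N\delta_j)^{-n}$.
\item On $\Theta_j$, we have $|\partial_j\omega-v_j|\ls N\delta_j^2$ and $|\cos h\xi_j|\ls\delta_j$.
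\item Either $|\cos h\xi_j|\gtrsim\delta_j$ on $\Theta_j$, or $\delta_j=\delta_0$.
\end{enumerate}
If $hN\leq\frac14$, each factor of $P_{\leq N}$ consists of two bumps, near $0$ and $\pi/h$, and we take $\delta_j=1$, $v_j=0$. Otherwise $N\sim1/h$. We then multiply each factor by a smooth partition of unity that is dyadic in the distance from $h\xi_j$ to $\pm\frac\pi2$ and stops at the scale $\delta_0$, and we take $v_j=\pm2/h$.

Write $|\delta|=\prod_j\delta_j$. For $|t|\leq2T$, the $j$-th factor of the kernel of $P^2S(t)$ is $O((\delta_j|t|)^{-1/2})$. This follows from \eqref{vdC} or, if $\delta_j=\delta_0$, from the trivial bound $N\delta_0=(\delta_0T)^{-1/2}$. Interpolation with the $L^2$ bound gives
\begin{equation}\label{disp}
|\la P^2S(t)f,g\ra|\ls|\delta|^{-\alpha/2}|t|^{-\sigma}\|f\|_{2/p}\|g\|_{2/p},\qquad|t|\leq2T.
\end{equation}

\begin{prop}[Estimate at a single time scale]\label{single}
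If $\varepsilon=\varepsilon(d,p)$ is small enough, then for all $P$ and $\tau$ as above, all $t_0\in\R$ and all unit cubes $B$,
\begin{equation}\label{goal}
\|P(A_\tau-A_{2\tau})u\|_{L^1([t_0,t_0+T]\times B)}\ls TL^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{smoothing}, assuming Proposition \ref{single}]
We may assume that $N$ is large. By Duhamel's formula, Bernstein's inequality and \eqref{mass},
$$\|P_{\leq N}(u-A_\tau u)(t)\|_2\ls\tau N^\sigma,$$
which is $O(1/L)$ for $\tau\leq2/(LN^2)$. Now sum \eqref{goal} over $O(1/T)$ intervals covering $I$, over the multipliers $P$, and over $O(\log N)$ dyadic time scales. We obtain
$$\|P_{\leq N}(u-A_\tau u)\|_{L^1(I\times B)}\ls N^{-\varepsilon/2}(\log N)^{d+1}$$
for $0<\tau\leq N^{\varepsilon-1}$ and $N\leq2/h$. For $hN<1$, apply this to $N$ and $2N$ with $\tau=(2N)^{\varepsilon-1}$, and use Lemma \ref{kato}. The result is $\|P_Nu\|_{L^1(I\times B)}\ls N^{-\varepsilon/3}$. Since $1-P_{\leq N}=\sum_{j\geq0}P_{2^jN}$, this proves \eqref{smooth1}.

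Let $p=2$, so that $d=2$ or $3$, and note that $\Gamma=\cos(hD_1)$. Let $N\leq 2/h$. Each one-dimensional factor of the kernel of $P_{\leq N}^2S(t)$ is $O((N/|t|)^{1/3})$: it is $O(\min\{N,|t|^{-1/2}\})$ if $hN\leq\frac14$, and $O((h|t|)^{-1/3})$ otherwise. With the additional symbol $\cos^2h\xi_1$, the first factor is $O(|t|^{-1/2})$, by summing $\delta^2(\delta|t|)^{-1/2}$ over dyadic $\delta\leq1$. Hence
$$\|\Gamma^2P_{\leq N}^2S(t)\|_{L^1\to L^\infty}\ls N^{2/3}|t|^{-7/6},\qquad|t|\leq2.$$
Apply Lemma \ref{increments}(i) to $b(t)=S(-t)\Gamma P_{\leq N}u(t)$ on $J=I-[0,1]$. As $X(s)\ls N^{2/3}s^{-1/6}$, we get
$$\|\Gamma P_{\leq N}(u-A_\tau u)\|_{L^2(I\times\R^d)}^2\leq\sup_{0<s\leq\tau}\Omega(s)\ls\tau+N^{2/3}\tau^{5/6}.$$
With $\tau=N^{-9/10}$, this and Lemma \ref{kato} give $\|\Gamma P_Nu\|_{L^2(I\times B)}\ls N^{-1/24}$. A dyadic summation proves \eqref{smooth2}.
\end{proof}

It remains to prove Proposition \ref{single}. We translate time so that $t_0=0$, and put $J=[-T,T]$.

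\begin{lem}[Moving boxes]\label{boxes}
The estimate \eqref{goal} holds if
\begin{equation}\label{star}
L^{2d+5}\,\tau^{2-\sigma}(N\tau)^{d\alpha}|\delta|^{3\alpha/2}\leq1.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Localization.} Put $\ell_j=LN\delta_j^2T$ and $|\ell|=\prod_j\ell_j$. Since $\delta_j\geq\delta_0$,
\begin{equation}\label{ell}
N\delta_j\ell_j\geq L,
\end{equation}
and in particular $\ell_j\geq h$. Fix a real $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\Z^d}\chi(\cdot-n)^2=1$. Define
$$\chi_n(t,x)=\chi\Big(\Big(\frac{x_j-v_jt}{\ell_j}-n_j\Big)_{j=1}^d\Big).$$
These functions and their derivatives will be evaluated at lattice points. For a lattice function $z(t,x)$, define $R_nz$ by
$$(i\partial_t+\Delta_h)P(\chi_nz)=P\big(\chi_n(i\partial_t+\Delta_h)z\big)+R_nz.$$
Let $T_j^\pm f=f(\cdot\pm he_j)$. Then
$$[\Delta_{h,j},\chi_n]z=h^{-2}\sum_\pm T_j^\pm\big((\chi_n-T_j^\mp\chi_n)z\big).$$
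Taylor's formula therefore gives
$$R_nz=P\sum_{j=1}^d\Big\{i\big(\partial_j\omega(D)-v_j\big)(z\,\partial_j\chi_n)-\cos(hD_j)(z\,\partial_j^2\chi_n)\Big\}+\widetilde R_nz,$$
where $(\sum_n\|\widetilde R_nz\|_2^2)^{1/2}\ls\sum_jh\ell_j^{-3}\|z\|_2$. By (P2), \eqref{ell} and $hN\leq2$,
\begin{equation}\label{comm1}
\Big(\sum_n\|R_nz\|_2^2\Big)^{1/2}\ls\sum_j\Big(\frac{N\delta_j^2}{\ell_j}+\frac{\delta_j}{\ell_j^2}+\frac h{\ell_j^3}\Big)\|z\|_2\ls\frac{\|z\|_2}{LT}.
\end{equation}
By (P1), the kernel $K$ of $P$ satisfies $h^d\sum_y|y_j||K(y)|\ls(N\delta_j)^{-1}$. Minkowski's inequality and \eqref{ell} then give
\begin{equation}\label{comm2}
\Big(\sum_n\|[P,\chi_n]z\|_2^2\Big)^{1/2}\ls L^{-1}\|z\|_2.
\end{equation}

\emph{Step 2: Removal of the heavy boxes.} Let $Q_n(t)$ be the union of the cells on which $\chi_n(t)\neq0$. Let $m_n(t)=\int_{Q_n(t)}|u(t)|^2$, and let $\bar m_n$ be its average over $J$. Then $|Q_n(t)|\ls|\ell|$ and $\sum_n\bar m_n\ls1$. Call $n$ \emph{light} if $\bar m_n\leq L|\ell|$, and \emph{heavy} otherwise. There are $O(1/(L|\ell|))$ heavy indices. So, for each $t$, the union $Z(t)$ of the heavy boxes has measure $O(1/L)$.

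\emph{Step 3: The light boxes.} Let $H$ be the $\ell^2$ sum of copies of $L^2_h$ indexed by the light $n$, and let
$$b(t)=\Big(S(-t)P(\chi_nu)(t)+i\int_0^tS(-s)R_nu(s)\,ds\Big)_n\in H.$$
By \eqref{comm1}, the integral term is $O(1/L)$ in $H$. Thus $\|b(t)\|\ls1$ on $J$. Moreover,
$$b'(t)=-i\big(S(-t)P(\chi_nF)(t)\big)_n,\qquad\|\chi_nF(t)\|_{2/p}\ls m_n(t)^{p/2}.$$
We use \eqref{disp}, and then Jensen's inequality, which applies because $p\leq2$:
$$X(\tau/L)\ls\Big(\frac L\tau\Big)^\sigma|\delta|^{-\alpha/2}\,T^2\sum_{n\text{ light}}\bar m_n^{\,p}\ls L^4\tau^{2-\sigma}|\delta|^{-\alpha/2}(L|\ell|)^\alpha.$$
Since $|\ell|=(L^2N\tau)^d|\delta|^2$, the right side is $O(1)$ by \eqref{star}. Lemma \ref{increments}(ii) gives $\int\|b_\tau-b_{2\tau}\|^2dt\ls T/L$.

Let $0\leq t\leq T$ and $0\leq s\leq2\tau$. Apply \eqref{comm1} to the free solution that equals $u(t-s)$ at time $t-s$, and then apply \eqref{comm2}. We obtain, in $H$,
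$$S(t)b(t-s)=\big(\chi_n(t)PS(s)u(t-s)\big)_n+O(1/L).$$
Average this in $s$. Since $\sum_{n\text{ light}}\chi_n^2=1$ outside $Z(t)$, it follows that
$$\int_0^T\int_{\R^d\setminus Z(t)}|P(A_\tau-A_{2\tau})u|^2\,dx\,dt\ls T/L.$$
On $Z(t)$, the $L^1$ norm of $P(A_\tau-A_{2\tau})u(t)$ is $O(|Z(t)|^{1/2})=O(L^{-1/2})$, by \eqref{mass}. These two bounds imply \eqref{goal}.
\end{proof}

The left side of \eqref{star} is at most $L^{3d+7}N^{\sigma-2}$. Hence Lemma \ref{boxes} proves Proposition \ref{single} when $\sigma<2$, with $\varepsilon=\frac{2-\sigma}{3d+7}$.

\section{The Mass-Critical Case}

We now finish the proof of Proposition \ref{single}. Assume that $d\geq5$, that $\alpha=4/d$, and that \eqref{star} fails. In this section $C$ denotes constants depending only on $d$, and in particular not on $\varepsilon$.

Since $N\tau\leq L$ and $\delta_j\leq1$, the failure of \eqref{star} implies
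\begin{equation}\label{regime}
L^{-C}\leq NT\leq L^2,\qquad\delta_j\geq L^{-C}\quad(1\leq j\leq d).
\end{equation}
Put
$$r=T^{1/2},\qquad R=Nr,\qquad\text{so that}\quad L^{-C}N^{1/2}\leq R\leq LN^{1/2}.$$
For small $\varepsilon$ we have $\delta_0=R^{-2/3}<\delta_j$ and $h/r\leq2/R\ll\delta_j$. By (P3),
\begin{equation}\label{nondeg}
|\cos h\xi_j|\gtrsim L^{-C}\quad\text{on the $2/r$-neighborhood of }\Theta_j.
\end{equation}

We will use the following result.

\begin{thm}[Wolff \cite{W}]\label{wolff}
For $n\geq3$ and $0<\rho<1$, let $\mathcal M_\rho f(z)$ be the supremum of the averages of $|f|$ over tubes in $\R^n$ of length $1$ and radius $\rho$ centered at $z$. Then, for $q=\frac{n+2}2$ and every $\eta>0$,
$$\|\mathcal M_\rho f\|_{L^q(\R^n)}^q\ls_\eta\rho^{-\frac{n-2}2-\eta}\|f\|_{L^q(\R^n)}^q.$$
\end{thm}

\subsection{Wave packets}
Let $\chi$ be as in the proof of Lemma \ref{boxes}. Consider the pairs $\nu=(\theta,y)\in r^{-1}\Z^d\times r\Z^d$ for which the support of $\chi(r(\cdot-\theta))$ meets $\prod_j\Theta_j$. Define lattice functions $\Phi_\nu(t)=S(t)\varphi_\nu$ by
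$$\hat\varphi_\nu(\xi)=r^{d/2}\chi(r(\xi-\theta))e^{-iy\cdot\xi}.$$
Expansion in Fourier series on cubes of side $2\pi/r$ gives
\begin{equation}\label{frame}
Pf=\sum_\nu\la f,\varphi_\nu\ra P\varphi_\nu,\qquad\sum_\nu|\la f,\varphi_\nu\ra|^2\leq\|f\|_2^2,\qquad\Big\|\sum_\nu g_\nu\varphi_\nu\Big\|_2\leq\|g\|_{\ell^2}.
\end{equation}
The derivatives of $\omega$ of order $n\geq2$ are $O(h^{n-2})$, and $N\delta_j\geq1/r$. Integration by parts therefore gives, for $t\in J$ and every $K$,
\begin{equation}\label{packet}
|\Phi_\nu(t,x)|+|P\Phi_\nu(t,x)|\ls_Kr^{-d/2}\Big(1+\frac{|x-y-t\nabla\omega(\theta)|}r\Big)^{-K}.
\end{equation}
Define the tube
$$\mathcal T_\nu=\{(t,x)\in J\times\R^d:|x-y-t\nabla\omega(\theta)|\leq Lr\}.$$
There are $O(R^d)$ values of $\theta$, and $L=N^\varepsilon$. Hence, for all $(t,x)\in J\times\R^d$ and every $K$,
\begin{equation}\label{tails}
\sum_{\nu:\,(t,x)\notin\mathcal T_\nu}\big(|\Phi_\nu(t,x)|^2+|P\Phi_\nu(t,x)|^2\big)\ls_KN^{-K}.
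\end{equation}

\subsection{Selection of tubes}
Let $A=N^a$ and $\gamma=A^{-2(d+2)}$. We fix $a=a(d)>0$ so small that
\begin{equation}\label{choicea}
\gamma^{-\frac{d+5}2}A^{d/2}\leq N^{1/16}.
\end{equation}
Afterwards $\varepsilon$ is taken small in terms of $a$ and $d$. Put
$$E=\{(t,x)\in J\times\R^d:|u|^{4/d}>(AT)^{-1}\}.$$
By \eqref{mass}, $|E|\ls T(AT)^{d/2}$.

Tile $\R\times\R^d$ by \emph{blocks} $Q$, each the product of a time interval of length $r/N=T/R$ and a cube of side $r$. Since $|\nabla\omega(\theta)|\ls N$, each tube meets $O(L^dR)$ blocks. Call a block \emph{dense} if
$$|E\cap Q|>\gamma(T/R)^{\frac{d+2}2}.$$
There are $O(\gamma^{-1}A^{d/2}R^{\frac{d+2}2})$ dense blocks. Call $\nu$ \emph{bad} if $\mathcal T_\nu$ meets more than $\gamma R$ dense blocks, and \emph{good} otherwise.

\begin{lem}\label{bad}
The union of the bad tubes has measure $O(TN^{-1/8})$.
\end{lem}

\begin{proof}
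Apply the map $(t,x)\mapsto(t/T,x/(NT))$. The blocks become cubes of side $1/R$ in $\R^{d+1}$, and the union $Y$ of the dense ones satisfies
$$|Y|\ls\gamma^{-1}A^{d/2}R^{-d/2}.$$
Let $z$ lie in the image of a bad tube. A parallel tube centered at $z$, of length $C$ and radius $CL/R$, contains more than $\gamma R$ dense cubes. The average of $\mathbf 1_Y$ over it is thus $\gtrsim\gamma L^{-d}$. After a fixed dilation, Theorem \ref{wolff} with $n=d+1$ shows that the set of such $z$ has measure
$$\ls(L^d/\gamma)^{\frac{d+3}2}R^{\frac{d-1}2+\eta}|Y|\ls L^CN^{1/16}R^{-\frac12+\eta},$$
where we used \eqref{choicea}. Undoing the change of variables multiplies the measure by $T(NT)^d\leq TL^{2d}$. Since $R\geq L^{-C}N^{1/2}$, the lemma follows for small $\eta$ and $\varepsilon$.
\end{proof}

\begin{lem}\label{good}
If $\Phi=\sum_{\nu\text{ good}}g_\nu\Phi_\nu$ and $\|g\|_{\ell^2}\leq1$, then
$$\iint_E|\Phi|^2\,dx\,dt\ls TL^CA^{-4}.$$
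\end{lem}

\begin{proof}
For a block $Q$, let $\Phi_Q$ be the part of the sum with $\mathcal T_\nu\cap Q\neq\emptyset$, and let $\mu_Q$ be the sum of $|g_\nu|^2$ over these indices. By \eqref{tails}, we may replace $\Phi$ by $\Phi_Q$ on $E\cap Q$. By the definition of good tubes,
$$\sum_Q\mu_Q\ls L^dR,\qquad\sum_{Q\text{ dense}}\mu_Q\leq\gamma R.$$
Each $\Phi_Q$ is a free solution with $\|\Phi_Q(t)\|_2^2\leq\mu_Q$. So the dense blocks contribute at most $(T/R)\gamma R=\gamma T$.

On the frequency support of $\Phi_Q$, \eqref{vdC} and \eqref{nondeg} give the dispersive bound $L^C|t|^{-d/2}$. Hence the Strichartz estimate in $L_{t,x}^{2(d+2)/d}$ holds with constant $O(L^C)$ \cite{KT}. If $Q$ is not dense, H\"older's inequality gives
$$\iint_{E\cap Q}|\Phi_Q|^2\ls L^C|E\cap Q|^{\frac2{d+2}}\mu_Q\leq L^CA^{-4}\frac TR\mu_Q.$$
Summing over $Q$ completes the proof.
\end{proof}

\subsection{End of the proof of Proposition \ref{single}}
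Put $c_\nu(t)=\la u(t),\Phi_\nu(t)\ra$, so that $c_\nu'=-i\la F,\Phi_\nu\ra$. Split $F=F_1+F_2$, where $F_2$ is the restriction of $F$ to the set $\{|u|^{4/d}>A/T\}$. Let $H$ be the $\ell^2$ space over the good indices. We write $(c_\nu)_{\nu\text{ good}}=\tilde b+b$, where
$$\tilde b(t)=\Big(-i\int_0^t\la F_1(s),\Phi_\nu(s)\ra\,ds\Big)_{\nu\text{ good}}.$$

We have $|F_1|\ls(AT)^{-1}|u|+(A/T)\mathbf 1_E|u|$. By duality and Lemma \ref{good}, for $t\in J$,
\begin{equation}\label{btilde}
\|\tilde b(t)\|\leq\sup_\Phi\iint_{J\times\R^d}|F_1||\Phi|\ls\frac1A+\frac AT\,T^{1/2}\big(TL^CA^{-4}\big)^{1/2}\ls\frac{L^C}A\leq\frac1L.
\end{equation}
In particular, $\|b(t)\|\ls1$ by \eqref{frame}.

Next we estimate the correlations of $b'=(-i\la F_2,\Phi_\nu\ra)_{\nu\text{ good}}$. By \eqref{mass},
$$\|F_2(t)\|_1\ls(T/A)^{\frac d4-1}.$$
Let $t,t'\in J$ with $|t-t'|\geq\tau/L=T/L^2$. By \eqref{nondeg}, the points $(t-t')\nabla\omega(\theta)/r$ are separated by $\gtrsim L^{-C}$. Using \eqref{packet}, and summing first in $y$, we get
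\begin{align*}
\sum_\nu|\Phi_\nu(t,x)||\Phi_\nu(t',x')|&\ls r^{-d}\sum_\theta\Big(1+\frac{|x-x'-(t-t')\nabla\omega(\theta)|}r\Big)^{-d-1}\\
&\ls L^CT^{-d/2}.
\end{align*}
This bound uses no cancellation, so it remains true when the bad indices are removed. Since $d\geq5$, it follows that
$$X(\tau/L)\ls T^2\cdot L^CT^{-d/2}(T/A)^{\frac d2-2}=L^CA^{2-\frac d2}\leq1.$$

Let $g_\nu=(c_\nu)_\tau-(c_\nu)_{2\tau}$. Lemma \ref{increments}(ii) and \eqref{btilde} give
$$\int_0^T\sum_{\nu\text{ good}}|g_\nu(t)|^2dt\ls T/L.$$
By \eqref{frame}, for $0\leq t\leq T$,
$$P(A_\tau-A_{2\tau})u(t)=\sum_\nu g_\nu(t)P\Phi_\nu(t),\qquad\|g(t)\|_{\ell^2}\ls1.$$
The good terms contribute $O(TL^{-1/2})$ to the norm in $L^1([0,T]\times B)$. The sum of the bad terms is bounded in $L^\infty_tL^2_x$ and, by \eqref{tails}, is $O(N^{-K})$ outside the bad tubes. By Lemma \ref{bad} and the Cauchy--Schwarz inequality, it contributes $O(TN^{-1/16})$. This proves \eqref{goal}, and completes the proofs of Proposition \ref{single} and Theorem \ref{smoothing}. \qed

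\section{Proof of the Main Theorem}

It suffices to show that every sequence $h\to0$ has a subsequence along which the conclusion of Theorem \ref{main} holds.

\subsection*{Step 1: The envelopes}
For $k\in\{0,\pi\}^d$, define the lattice function
$$\mathbf e_k(t,x)=e^{ik\cdot x/h-it\omega(k/h)},$$
and the operators $\Delta_h^k=\sum_j\cos(k_j)\Delta_{h,j}$ and $\Delta^k=\sum_j\cos(k_j)\partial_j^2$. A direct computation gives
\begin{equation}\label{modulated}
(i\partial_t+\Delta_h^k)(\bar{\mathbf e}_ku_h)=\bar{\mathbf e}_kF(u_h).
\end{equation}
By \eqref{mass}, for each $\zeta\in C_c^\infty(\R^d)$ the functions $t\mapsto\la\bar{\mathbf e}_ku_h(t),\zeta\ra$ are uniformly Lipschitz. Passing to a subsequence, we find weakly continuous functions $u^k:\R\to L^2$ such that
\begin{equation}\label{weak}
\bar{\mathbf e}_ku_h(t)\rightharpoonup u^k(t)\quad\text{in }L^2,\text{ locally uniformly in }t.
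\end{equation}
For $k\neq k'$, the product $\mathbf e_k\bar{\mathbf e}_{k'}$ tends to zero weak-$*$ in $L^\infty(\R^d)$ at each time. Therefore
\begin{equation}\label{bessel}
\sum_k\|u^k(t)\|_2^2\leq\|u_0\|_2^2,\qquad u^0(0)=u_0,\qquad u^k(0)=0\quad(k\neq0).
\end{equation}
Put
$$s_h=\sum_k\mathbf e_ku^k,\qquad r_h=u_h-s_h,\qquad U=\sum_k|u^k|.$$

\subsection*{Step 2: The remainder}
We claim that
\begin{equation}\label{remainder}
r_h\to0\ \text{ in }L^1_{\rm loc}(\R^{1+d}),\qquad\Gamma r_h\to0\ \text{ in }L^2_{\rm loc}(\R^{1+d})\ \text{ if }p=2.
\end{equation}
Fix $N$. For small $h$, we have $P_{\leq N}u_h=\sum_k\mathbf e_k\Pi_{N,h}(\bar{\mathbf e}_ku_h)$, where $\Pi_{N,h}$ is the part of the multiplier $P_{\leq N}$ near $\xi=0$. Its kernel converges in $L^2$ to that of $\Pi_N=\prod_j\beta(D_j/N)$. By \eqref{weak}, $\Pi_{N,h}(\bar{\mathbf e}_ku_h)\to\Pi_Nu^k$ pointwise and boundedly. Hence
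$$\limsup_{h\to0}\|P_{\leq N}u_h-s_h\|_{L^2(I\times B)}\leq\sum_k\|(1-\Pi_N)u^k\|_{L^2(I\times\R^d)}$$
for all bounded $I$ and $B$. The right side tends to zero as $N\to\infty$. Together with Theorem \ref{smoothing}, this proves \eqref{remainder}.

\subsection*{Step 3: The nonlinearity}
We next show that
\begin{equation}\label{nonlin}
\iint\big(F(u_h)-F(s_h)\big)\bar{\mathbf e}_k\zeta\,dx\,dt\to0\qquad\text{for all }\zeta\in C_c^\infty(\R^{1+d}).
\end{equation}
The functions $r_h$ are bounded in $L^\infty_tL^2_x$. If $p<2$, \eqref{remainder} thus gives $r_h\to0$ in $L^p_{\rm loc}$, and \eqref{nonlin} follows from H\"older's inequality.

Let $p=2$, and write $f^\sharp=f(\cdot+2he_1)$. Then $\mathbf e_k^\sharp=\mathbf e_k$. In $L^2_{\rm loc}$ we have $s_h^\sharp-s_h\to0$ and, by \eqref{remainder}, $r_h^\sharp+r_h\to0$. Hence $F(u_h^\sharp)-F(s_h-r_h)\to0$ in $L^1_{\rm loc}$. By translation invariance, replacing $u_h$ by $u_h^\sharp$ changes the integral in \eqref{nonlin} by $o(1)$. So this integral equals
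$$\frac12\iint\big(F(s_h+r_h)+F(s_h-r_h)-2F(s_h)\big)\bar{\mathbf e}_k\zeta\,dx\,dt+o(1).$$
We have $|F(s+r)+F(s-r)-2F(s)|\ls|s||r|$. This is the Lipschitz bound if $|r|\leq|s|$, and it follows from $F(s-r)=-F(r-s)$ otherwise. Finally, $\iint U|r_h||\zeta|\to0$, because $|r_h|\rightharpoonup0$ in $L^2_{\rm loc}$. This proves \eqref{nonlin}.

\subsection*{Step 4: Identification of the limit}
On $I_{\max}$, define $w=(w^k)_k$ by $w^0=u^0-u$ and $w^k=u^k$ for $k\neq0$. Since $\bar{\mathbf e}_kF(u)\to0$ in distributions for $k\neq0$, \eqref{modulated} and \eqref{nonlin} give
$$G^k:=(i\partial_t+\Delta^k)w^k=\lim_{h\to0}\bar{\mathbf e}_k\big(F(s_h)-F(u)\big)$$
in distributions. The functions on the right are bounded by a constant times $(U+|u|)^\alpha|w|$. Therefore $G=(G^k)_k$ is a function, and
$$|G|\leq V|w|,\qquad V=C(U+|u|)^\alpha\in L^\infty_tL^{d/\sigma}_x.$$

The set of times at which $w=0$ contains $0$, and it is closed by weak continuity. Let $t_0$ belong to it. Since $u$ conserves mass, equality holds in \eqref{bessel} at $t_0$. Weak continuity and \eqref{bessel} then imply that $(u^k)_k$ is strongly continuous at $t_0$. Thus, if $\sigma=2$, on a short interval about $t_0$ the function $V$ is bounded by a constant plus a function that is arbitrarily small in $L^\infty_tL^{d/2}_x$. In all cases, Proposition \ref{unique} applies in both time directions and shows that $w=0$ near $t_0$. Hence $w=0$ on $I_{\max}$.

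We have shown that $u_h(t)\rightharpoonup u(t)$ uniformly for $t$ in a compact interval $I\subset I_{\max}$. As $u(I)$ is compact in $L^2$,
$$\|u_h(t)-u(t)\|_2^2=\|u_{h,0}\|_2^2+\|u_0\|_2^2-2\,\mathrm{Re}\la u_h(t),u(t)\ra\to0$$
uniformly on $I$. This proves Theorem \ref{main}. \qed

\appendix

\section{Uniqueness for the Limiting System}

Here $S(t)$ denotes the diagonal group $(e^{it\Delta^k})_k$ on $\R^d$. It is unitary, and its norm from $L^1$ to $L^\infty$ is $O(|t|^{-d/2})$. Thus the Strichartz estimates of \cite{KT} hold, including the endpoint when $d\geq3$. For $0\leq\theta\leq\frac d2$, define $r(\theta)$ by $d(\frac12-\frac1{r(\theta)})=\theta$. Then
\begin{equation}\label{cdisp}
\|S(t)f\|_{r(\theta)}\ls|t|^{-\theta}\|f\|_{r(\theta)'}.
\end{equation}
Space-time norms are taken over $[0,t_1]\times\R^d$, where $t_1\leq1$.

\begin{prop}\label{unique}
Assume \eqref{range}. There exists $\eta=\eta(d)>0$ such that the following holds. Let $w=(w^k)_k:[0,t_1]\to L^2$ be weakly continuous, with $w(0)=0$. Suppose that $G=((i\partial_t+\Delta^k)w^k)_k$ satisfies $|G|\leq V|w|$ with $V\in L^\infty L^{d/\sigma}$. If $\sigma=2$, suppose also that $V\leq V_0+C_0$, where $V_0\geq0$, $\|V_0\|_{L^\infty L^{d/2}}\leq\eta$ and $C_0$ is a constant. Then $w$ vanishes near $t=0$.
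\end{prop}

Write $\mathcal DG(t)=-i\int_0^tS(t-s)G(s)\,ds$, so that $w=\mathcal DG$ in $H^{-d}$. For any $z=\mathcal DG$ that is bounded in $L^2$, let $z_\tau$ be the same integral restricted to $t-s<\tau$. Let $\Omega$ be associated with $b(t)=S(-t)z(t)$ as in Section 2. By the definition of $\Omega$ and by \eqref{cdisp},
\begin{equation}\label{nearfar}
\|z_\tau\|_{L^2L^2}^2\leq\Omega(\tau),\qquad\|z_{2\tau}-z_\tau\|_{L^2L^{r(\theta)}}\ls\tau^{1-\theta}\|G\|_{L^2L^{r(\theta)'}}.
\end{equation}
When estimating $\Omega$ we may assume that $b'\in L^2L^2$, by mollifying in $x$ and using Fatou's lemma.

\begin{proof}[Proof of Proposition \ref{unique} for $\sigma<2$]
Suppose that $w\in L^2L^{r(\theta)}$ with $0\leq\theta\leq\sigma$; this is true for $\theta=0$. By H\"older's inequality, $G\in L^2L^{r(\sigma_1)'}$, where $\sigma_1=\sigma-\theta$. If $\sigma_1\geq1$, then \eqref{cdisp} and Lemma \ref{increments}(i) give
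$$\Omega(\tau)\ls\tau^{2-\sigma_1}\log(2/\tau),\qquad0<\tau\leq1.$$
Interpolating the two bounds in \eqref{nearfar}, we get
$$\|w_{2\tau}-w_\tau\|_{L^2L^{r(\theta_1)}}\ls\tau^{(2-\sigma_1-\theta_1)/2}\log(2/\tau),\qquad0\leq\theta_1\leq\sigma_1.$$
Summation over dyadic $\tau\leq\frac12$ shows that $w\in L^2L^{r(\theta_1)}$ for every $0\leq\theta_1<\theta+2-\sigma$.

After finitely many steps we reach $0\leq\sigma_1<1$. Then $G$ lies in a dual Strichartz space, so $w$ belongs to the Strichartz space $L^{4/\sigma}L^{r(\sigma/2)}$. In this norm, taken on $[0,t]$, the Strichartz and H\"older inequalities give $\|w\|\ls t^{1-\sigma/2}\|V\|_{L^\infty L^{d/\sigma}}\|w\|$. Hence $w=0$ for small $t$.
\end{proof}

For the critical case, define
$$\mathcal K_\tau(z)=\inf\big\{\tau^{-1/2}\|z'\|_{L^2L^2}+\|z''\|_{L^2L^{r(1)}}:z=z'+z''\big\}.$$

\begin{lem}\label{conditional}
Let $d\geq5$. If $z=\mathcal DG$ and $\sup_t\|z(t)\|_2\leq m$, then for all $\tau>0$,
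$$\mathcal K_\tau(z)\ls m+\tau^{-1/2}\|G\|_{L^2L^{r(2)'}}.$$
\end{lem}

\begin{proof}
For $\mu\in\R$, put $\mathcal R_\mu G=\int_0^{t_1}e^{-i\mu t}S(-t)G(t)\,dt$. Then $\|\mathcal R_0G\|_2\leq m$. Consider any decomposition $G=G_1+G_2$, with $G_1\in Y_1=L^2L^{r(1)'}$ and $G_2\in Y_2=L^2L^{r(5/2)'}$. The endpoint Strichartz estimate gives $\|\mathcal R_\mu G_1\|_2\ls\|G_1\|_{Y_1}$ for all $\mu$. Hence $\|\mathcal R_0G_2\|_2\ls m+\|G_1\|_{Y_1}$. By \eqref{cdisp},
\begin{align*}
&\|\mathcal R_\mu G_2\|_2^2+\|\mathcal R_{-\mu}G_2\|_2^2-2\|\mathcal R_0G_2\|_2^2\\
&\qquad=2\iint\big(\cos\mu(t-s)-1\big)\la S(s-t)G_2(t),G_2(s)\ra\,dt\,ds\ls|\mu|^{3/2}\|G_2\|_{Y_2}^2.
\end{align*}
Thus $\|\mathcal R_\mu G\|_2\ls m+K(|\mu|^{3/4})$, where $K(\cdot)$ is the $K$-functional of $G$ for the couple $(Y_1,Y_2)$. By Plancherel's theorem,
$$\Omega(\tau)=\frac1{2\pi}\int\frac{|e^{i\mu\tau}-1|^2}{\mu^2}\|\mathcal R_\mu G\|_2^2\,d\mu\ls\tau m^2+\int_0^\infty\big(s^{-2/3}K(s)\big)^2\frac{ds}s.$$
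By real interpolation \cite{BL}, $(Y_1,Y_2)_{2/3,2}=L^2L^{r(2)',2}$. This space contains $L^2L^{r(2)'}$, as $r(2)'\leq2$. Therefore
$$\Omega(\tau)\ls\tau m^2+\|G\|_{L^2L^{r(2)'}}^2\qquad\text{for all }\tau>0.$$

Fix $\tau$, and let $\Lambda=m+\tau^{-1/2}\|G\|_{L^2L^{r(2)'}}$. By \eqref{nearfar}, $\tau^{-1/2}\|z_\tau\|_{L^2L^2}\ls\Lambda$. For $j\geq0$, the function $z_{2^{j+1}\tau}-z_{2^j\tau}$ has norm $O(2^{j/2}\tau^{1/2}\Lambda)$ in $L^2L^2$, and norm $O(2^{-j}\tau^{-1/2}\Lambda)$ in $L^2L^{r(2)}$. Its norm in $L^2L^{r(1)}$ is at most the geometric mean, which is $O(2^{-j/4}\Lambda)$. Hence $\|z-z_\tau\|_{L^2L^{r(1)}}\ls\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique} for $\sigma=2$]
Let $m=\sup_t\|w(t)\|_2$. Given a decomposition $w=w'+w''$, split $G=G_0+G_1+G_2$ so that
$$|G_0|\leq V_0|w'|,\qquad|G_1|\leq V_0|w''|,\qquad|G_2|\leq C_0|w|.$$
The Strichartz estimates give
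$$\|\mathcal D(G_1+G_2)\|_{L^\infty L^2\cap L^2L^{r(1)}}\ls\eta\|w''\|_{L^2L^{r(1)}}+C_0m.$$
In particular, $\mathcal DG_0=w-\mathcal D(G_1+G_2)$ is bounded in $L^2$. Also $\|G_0\|_{L^2L^{r(2)'}}\leq\eta\|w'\|_{L^2L^2}$. Apply Lemma \ref{conditional} to $\mathcal DG_0$, and take the infimum over the decompositions of $w$. We obtain
$$\mathcal K_\tau(w)\ls(1+C_0)m+\eta\,\mathcal K_\tau(w),$$
with a constant depending only on $d$. Since $\mathcal K_\tau(w)$ is finite, for small $\eta$ it is bounded uniformly in $\tau$. Letting $\tau\to0$ and using Fatou's lemma, we find that $w\in L^2L^{r(1)}$. In the norm of $L^\infty L^2\cap L^2L^{r(1)}$ on $[0,t]$, the Strichartz estimates now give $\|w\|\ls(\eta+C_0t)\|w\|$. Hence $w=0$ for small $t$.
\end{proof}

\end{document}
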